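\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\sB}{\mathscr B}
\newcommand{\Ns}{\mathscr N_{sing}(X)}
\newcommand{\Tnc}{\mathcal T_{nc}X}
\newcommand{\CT}{\mathscr{CT}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\bint}{{}^b\!\!\int}
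\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\cl}{cl}

\title{An explicit form for the cohomological Atiyah-Patodi-Singer formula on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Carrillo Rouse, Lescure and Monthubert expressed the index of a fully elliptic operator on a manifold with boundary as the integral of a cohomology class over the singular normal bundle of an embedding. They expected a superconnection heat form to represent this class, and they left open the relation between the boundary part of the integral and the eta invariant. We prove that the heat form represents the class, for fully elliptic pseudodifferential operators on manifolds with embedded corners of any codimension, and for families of them. For a single operator, the boundary part of the integral is minus half an eta invariant plus a local term. For Dirac operators the local term vanishes, and the two parts of the integral are exactly the two terms of the Atiyah-Patodi-Singer formula.

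\tableofcontents

\section{Introduction}

The Atiyah-Singer theorem \cite{AS} gives the index of an elliptic operator on a closed manifold $M\subset\RR^N$ as the integral of a Chern character over the normal bundle of $M$. On a manifold $X$ with boundary, Atiyah, Patodi and Singer \cite{APS} found a formula of another kind. For a Dirac operator $D$ with invertible boundary operator $S$, it reads
\begin{equation}\label{aps}
\Index D=\int_X\widehat A(X)\,ch(E/\bS)-\tfrac12\eta(S).
\end{equation}
The eta invariant is not an integral of local data over the boundary.

\medskip\noindent{\bf The cohomological formula}\medskip

Following Connes' use of the tangent groupoid \cite{Co}, Carrillo Rouse, Lescure and Monthubert \cite[Theorem 4.4, Corollary 5.1]{CLM} proved that every fully elliptic $b$-operator $P$ satisfies
\begin{equation}\label{clm}
\Index P=\int_{\Ns}Ch(\CT[\sigma_P]).
\end{equation}
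Here $[\sigma_P]$ is the noncommutative symbol and $\CT$ is the Connes-Thom isomorphism. The singular normal bundle $\Ns$ is the union of the normal bundle $N(X)$ and of the deformation to the normal cone $D_\partial$ of $\partial X\subset\RR^{N-1}$.

Any form representing the class splits \eqref{clm} into two integrals. However, adding an exact form transfers an arbitrary amount from one to the other. A comparison with \eqref{aps} therefore needs a distinguished form. At the end of \cite[Section 5]{CLM} it is suggested that the heat form of a superconnection should represent the class, also on manifolds with corners. The relation between the integral over $D_\partial$ and the eta invariant is posed as a problem in the introduction of that paper. We treat both questions.

\medskip\noindent{\bf The explicit formula}\medskip

Let $X$ be a compact manifold with embedded corners, or a bundle of such manifolds over a closed manifold $B$. Let $P$ be a fully elliptic pseudodifferential $b$-operator, normalized to be of order one, and let $\cP=(\cP_\ve)_{0\le\ve\le1}$ be a lift of $P$ to the tangent groupoid. If $P$ is differential we take $\cP_\ve=\ve P$. Each point of $\Ns$ is an orbit of the tangent groupoid, and each orbit is a submanifold of a Euclidean space $\RR^N$ with coordinate $\xi$. Moving these submanifolds orthogonally to themselves defines a connection $\nabla$. We put
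\begin{equation}\label{omega}
\bA=\nabla+\frac{\cP}{1-\ve}+c(\xi),\qquad \omega_P=\varphi\Str e^{-\bA^2}.
\end{equation}
Here $c$ is Clifford multiplication, and $\varphi$ multiplies forms of degree $2l$ and $2l-1$ by $(2\pi\ii)^{-l}$. The supertrace needs no regularization. Over $N(X)$ the form involves only a symbol of $P$, and over $D_\partial$ only indicial operators.

\begin{theorem}\label{A}
The form $\omega_P$ is smooth, closed and rapidly decreasing on $\Ns$. It represents $Ch(\CT[\sigma_P])$, in the sense of Proposition \ref{rep}, and
\[
Ch(\Index P)=\Big[\int_{N(X)/B}\omega_P+\int_{D_\partial/B}\omega_P\Big]\in H^{ev}(B).
\]
\end{theorem}

Let $H_1,\dots,H_k$ be the boundary hypersurfaces, and put $H_I=\bigcap_{i\in I}H_i$. In Definition \ref{defeta} we apply the heat kernel definition of the eta invariant to the indicial operators of $\cP$. The result $\eta(\cP)$ is the usual invariant $\eta(S)$ when $X$ is a manifold with boundary and $P$ is differential, of the form $\rho\partial_\rho+S$ at the boundary.

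\begin{theorem}\label{B}
Let $B$ be a point. For every fully elliptic $P$ and every lift $\cP$,
\[
\int_{D_\partial}\omega_P=-\tfrac12\eta(\cP)+\sum_{I\ne\emptyset}\bint_{H_I}\kappa_I .
\]
The functions $\kappa_I$ are local: $\kappa_I(x)$ is determined by finitely many derivatives, at $x$ and $\ve=0$, of the embedding, of the connection and of the complete symbol of $\cP$.
\end{theorem}

The local terms cannot be omitted in general (Remark \ref{sharp}). For Dirac operators there is no correction at all.

\begin{theorem}\label{C}
Let the fibres of $X$ have even dimension. Let $D$ be the Dirac operator of a Clifford connection, for the $b$-metric induced by the embedding, and assume that $D$ is fully elliptic.
\begin{enumerate}
\item As differential forms on $X$,
$\displaystyle\int_{N(X)/X}\omega_D=\widehat A(X/B)\,ch(E/\bS)$.
\item If $B$ is a point, all the $\kappa_I$ vanish and
$\displaystyle\int_{D_\partial}\omega_D=-\tfrac12\,{}^b\eta(S)$,
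where $S$ is the induced Dirac operator on $\bigsqcup_iH_i$.
\end{enumerate}
\end{theorem}

Every exact $b$-metric is induced by an embedding (Lemma \ref{nash}). The proofs do not use \eqref{aps}. Thus the Atiyah-Patodi-Singer formula and its version with corners follow, term by term, from the cohomological formula.

\medskip\noindent{\bf Related work}\medskip

Formula \eqref{clm} was extended to families of manifolds with boundary by Akrour and Carrillo Rouse \cite{AC}, where the boundary integral still depends on an unspecified representative. The orbit space of the $b$-groupoid of a manifold with corners is due to Carrillo Rouse, Lescure and Vel\'asquez \cite{CLV}. Given that space, the extension of \eqref{clm} at the level of classes (Lemma \ref{K}) is the argument of \cite{CLM}. Bohlen and Lescure \cite{BoL} reduce the index problem on Lie manifolds to perturbed Dirac operators. Heat kernel formulas with eta terms are due to Melrose \cite{Mel} and Piazza \cite{Pi}, and with corners to Loya \cite{Lo} and Bunke \cite{Bu}. What is new here is that the single closed form \eqref{omega} represents the Connes-Thom class and carries these terms.

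The closest result to Theorem \ref{C}(2) is the embedding formula of Bismut and Zhang \cite{BZ}. Zhang \cite{Zh} deduced from it an expression of the eta invariant modulo $\ZZ$ by a Chern-Simons current on a sphere. Liu \cite{Liu} identified the integer in the embedding formula as a spectral flow. Dai and Zhang \cite{DZ} gave another proof of \eqref{aps} by embeddings. Our methods come from superconnections \cite{Qu,Bi,MQ}, from Melrose's trace defect formula \cite{Mel,Lo}, and from invariant theory as used in \cite{Gi,ABP}. The scaling $\ve D+\ve^{-1}c$ is familiar from \cite{BL}.

\medskip\noindent{\bf Further developments:}
Three points are not settled here. For families, the comparison with eta forms (Corollary \ref{fam}) uses the known families index theorem. For an operator which is not differential, $\eta(\cP)$ is regularized by means of the lift, and we do not compare it with the regularizations of \cite{Pi,Meleta}. Finally, Theorem \ref{C}(2) concerns the whole of $D_\partial$, and we make no claim for the part lying over one hypersurface.

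\section{Groupoids and orbit spaces}

\subsection{Preliminaries}

Let $\pi:X\to B$ be a bundle of compact $n$-dimensional manifolds with corners. Its boundary is a union of embedded hypersurfaces $H_1,\dots,H_k$, possibly disconnected, with defining functions $\rho_i$. The differentials $d\rho_i$, $i\in I$, are fibrewise independent along $H_I$. The setting of \cite{CLM} is $k=1$ and $B=\{pt\}$. The $b$-groupoid \cite{Mo} is the amenable groupoid
\[
\Gamma=\{(x,y,a)\in X\times_BX\times\RR^k:\ \rho_i(x)=e^{a_i}\rho_i(y)\ \text{for all }i\}.
\]
We denote its algebroid by $A$ and its tangent groupoid by $\Gamma^{tan}\rightrightarrows X\times[0,1]$. Removing the units $\partial X\times\{1\}$ gives $\Gamma_\cF$. Restricting further to $X\times\{0\}\cup\partial X\times[0,1)$ gives $\Tnc$.

Let $E\to X$ be a graded Hermitian bundle with an even connection $\nabla^E$. Let $P$ be an odd, symmetric, compactly supported pseudodifferential operator of order one on $\Gamma$. We assume that $P$ is \emph{fully elliptic}: it is elliptic and its restriction to $\Gamma|_{\partial X}$ is invertible. Then $\Index P\in K^0(B)$ is the index of $P^+$. Any fully elliptic operator is brought to this form, without changing its class, by composing with a positive invertible elliptic operator and approximating by a compactly supported one.

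A \emph{lift} of $P$ is an odd, symmetric, compactly supported elliptic operator $\cP$ of order one on $\Gamma^{tan}$ with $\cP_1=P$. To obtain one, quantize the principal symbol on $\Gamma^{tan}$ and correct the result near $\ve=1$ by a term of order zero. By \cite{Va}, $\cP$ is regular and self-adjoint, with compact resolvent over $C^*(\Gamma^{tan})$. Let $\chi$ be an odd continuous function equal to the sign outside a sufficiently small neighbourhood of $0$. Then $\chi(\cP)$ defines a class in $K_0(C^*(\Gamma_\cF))$. Its restriction to $\ve=1$ is $\Index P$. Its restriction to $\Tnc$ is the noncommutative symbol $[\sigma_P]$, as in \cite[Proposition 4.1]{CLM}.

\subsection{Embeddings and the singular normal bundle}

Choose an embedding $\iota:X\to\RR^m$ with $N=m+k$ even, and put
\[
\ell_i=\log\rho_i,\qquad j=(\iota,\ell_1,\dots,\ell_k),\qquad h(x,y,a)=(\iota(x)-\iota(y),a).
\]
Then $h:\Gamma\to\RR^N$ is a homomorphism, and $dj$ identifies $A$ with a subbundle of $X\times\RR^N$. We give $A$ the induced metric and denote by $\Pi$ the orthogonal projection onto $A$.

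\begin{lemma}\label{nash}
Let $g=\sum_i d\rho_i^2/\rho_i^2+g_0$ be a $b$-metric on $X$, with $g_0$ a smooth symmetric tensor. After a change of defining functions, $\iota$ can be chosen so that $j$ is isometric.
\end{lemma}
\begin{proof}
Put $\rho_i'=\rho_i(1+C\rho_i^2)^{-1/2}$. The tensor
\[
g-\sum_i(d\log\rho'_i)^2=g_0+\sum_i\frac{1-(1+C\rho_i^2)^{-2}}{\rho_i^2}\,d\rho_i^2
\]
is smooth and increases with $C$. The coefficient of $d\rho_i^2$ equals $2C$ on $H_i$, and elsewhere it tends to $\rho_i^{-2}$ as $C\to\infty$. Hence the tensor is positive definite at any given point for large $C$. By monotonicity and compactness one value of $C$ works everywhere. Now apply Nash's isometric embedding theorem.
\end{proof}

The map $(\pi,j)$ embeds $X$ in $B\times\RR^m\times[-\infty,\infty)^k$, on which $\RR^N$ acts by translations. Let $O$ be the union of the translates of $X$, as in \cite{CLV}. It is an open subset, and its interior part is $B\times\RR^N$. Either $e^\ell$ or $-1/\ell$ can serve as a coordinate at $\ell=-\infty$. For both choices, translations are smooth, $X$ is a submanifold transverse to the faces, and
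\[
X\times\RR^N\to O,\qquad (x,\xi)\mapsto(\pi(x),j(x)+\xi)
\]
is a submersion whose fibres have no boundary. The fibre product of this map with itself is $\Gamma\times\RR^N$.

Apply the deformation to the normal cone functor \cite[Appendix A]{CLM} along $X\times\{0\}$. We obtain a surjective submersion
\[
q:Z=X\times[0,1]\times\RR^N\longrightarrow\sB=N(X)\times\{0\}\sqcup O\times(0,1],
\]
where $N(X)=A^\perp$. It is given by
\[
q(x,\ve,\xi)=(\pi(x),j(x)+\ve\xi,\ve)\quad(\ve>0),\qquad q(x,0,\xi)=(x,\xi-\Pi_x\xi).
\]
The functor preserves the fibre product above. Hence $Z\times_\sB Z$ is the semi-direct groupoid $\Gamma^{tan}\ltimes\RR^N$ defined by $h/\ve$. This groupoid is therefore free and proper, with orbit space $\sB$. The operator $\cP$ is a smooth family of operators on the orbits $Z_o=q^{-1}(o)$.

\emph{From now on we use the coordinate $-1/\ell$.} Since $e^\ell$ is a smooth function of it, all the data remain smooth.

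The \emph{singular normal bundle} $\Ns$ is the boundary of $\sB\cap\{\ve<1\}$. It is the orbit space of $\Tnc\ltimes\RR^N$, and it is the union of $N(X)$ and of $D_\partial=q(\partial X\times[0,1)\times\RR^N)$. For $k=1$ it is the space of \cite{CLM}, with the corner left unsmoothed. A form on $\Ns$ will mean the restriction of a smooth form defined near $\Ns$. We orient the fibres of $\sB\to B$ by $d\ve\wedge dv_1\cdots dv_N$, where $v=j(x)+\ve\xi$. We give $\Ns$ the opposite of the boundary orientation.

\subsection{The connection}

The function $\xi$ identifies each $Z_o$ with a closed submanifold of $\RR^N$, whose tangent space at $(x,\ve,\xi)$ is $A_x$. We use the induced metric on $Z_o$. The translations $\tau_u:\xi\mapsto\xi+u$ act cocompactly on $Z$, permute the fibres isometrically, and descend to $\sB$. So $Z$ is covered by the $\ZZ^N$-translates of finitely many charts of the submersion $q$. In particular the fibres have uniformly bounded geometry, and $\int_{Z_o}\jb{\xi-u}^{-N-1}$ is bounded in $o$ and $u$. Here $\jb\xi=(1+|\xi|^2)^{1/2}$.

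The equation $\Pi\,d\xi=0$ defines a translation invariant horizontal distribution for $q$. For a vector field $W$ on $\sB$ with horizontal lift $W^H$, we put $\nabla_W=\nabla^E_{W^H}$.

\begin{definition}
A smooth family $G$ of pseudodifferential operators on the fibres of $q$ is \emph{tempered} if its kernel is supported in a set $|\xi-\xi'|\le C$, and if each seminorm of $\tau_u^*G$ grows at most polynomially in $u$. The seminorms are those of the local symbols and of the kernel off the diagonal, over compact sets, with derivatives in all directions.
\end{definition}

Tempered families form a $*$-algebra. It contains the coordinates $\xi_a$, and the compactly supported operators on $\Gamma^{tan}$, which are translation invariant.

\begin{lemma}\label{temp}
Let $\mathscr K\subset\sB$ be compact. On $\mathscr K\cap\tau_u^{-1}\mathscr K$, every derivative of $\tau_u$ is polynomially bounded in $u$. Consequently $[\nabla_W,G]$ and the curvature $\nabla^2(W,W')$ are tempered whenever $G$ is tempered and $W,W'$ have compact support.
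\end{lemma}
\begin{proof}
A compact subset of $[-\infty,\infty)$ lies in one chart $y=1/(C-\ell)$. Translation by $a$ becomes $y'=y/(1-ay)$, with $\partial_yy'=(1+ay')^2$ and $\partial_ay'=y'^2$. All its derivatives are thus polynomials in $a$ and $y'$. This proves the bound in the coordinates of $O\times[0,1]$.

Near $N(X)$, coordinates on $\sB$ are $(y,\nu=z/\ve,\ve)$, where $(y,z)$ is a chart of $O$ with $X=\{z=0\}$. Fix a small $c>0$. If $\ve\jb u\ge c$, changing to these coordinates costs only powers of $\ve^{-1}\le\jb u/c$. If $\ve\jb u\le c$, a point and its image lie in the same chart. There
\[
\tau_u(y,\nu,\ve)=\big(f_1(y,\ve\nu,\ve u),\ \ve^{-1}f_2(y,\ve\nu,\ve u),\ \ve\big),
\]
with $f_1,f_2$ smooth and $f_2(y,0,0)=0$. Taylor's formula gives the bound.

It follows that $\tau_u^*(W^H)=(\tau_u^*W)^H$ is polynomially bounded in $C^\infty$ on compact subsets of $Z$. In a chart of the submersion, the commutator of a projectable vector field with a smooth family of pseudodifferential operators is again such a family. Its seminorms are bounded by products of seminorms of the two factors. The last assertion follows.
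\end{proof}

\section{The heat form}

\subsection{Heat operators along the orbits}

Let $\bS$ be the spinor space of $\RR^N$, with self-adjoint generators $c_a$ satisfying $c(\xi)^2=|\xi|^2$, and with grading $\gamma=\ii^{N/2}c_1\cdots c_N$. Then
\begin{equation}\label{bott}
\varphi\str e^{-(d+c(w))^2}=\pi^{-N/2}e^{-|w|^2}dw_1\cdots dw_N ,
\end{equation}
and we take the class of $c$ as the Bott generator. Operators act on sections of the graded tensor product $E\hat\otimes\bS$.

For later use we introduce independent parameters $\lambda\ge1$, $T\in[0,1]$ and $w\in\RR^N$, and put
\[
\zeta=w+T\xi,\qquad L=\lambda\cP+c(\zeta).
\]
The operator in \eqref{omega} has $\lambda=(1-\ve)^{-1}$, $T=1$ and $w=0$. Each $L_o$ is essentially self-adjoint on $C_c^\infty(Z_o)$, because it is elliptic and its commutator with a cutoff function of $\xi/R$ is $O(1/R)$. We have
\begin{equation}\label{square}
L^2=\lambda^2\cP^2+|\zeta|^2+\lambda T\big(\cP c(\xi)+c(\xi)\cP\big).
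\end{equation}
The operator in parentheses is translation invariant and of order zero, hence uniformly bounded. We write $\mu$ for the bottom of the spectrum of $L_o^2$.

\begin{proposition}\label{heat}
Let $G_0,\dots,G_{l+1}$ be polynomials in $(\lambda,T,w)$ with tempered coefficients. Let $s_0,\dots,s_l\ge0$ have sum $s\ge1$, and put
\[
K=G_0e^{-s_0L^2}G_1\cdots e^{-s_lL^2}G_{l+1}.
\]
\begin{enumerate}
\item There are $c,C_0>0$ such that, for every $M$,
\begin{equation}\label{est}
|K(z,z')|\le C_M(\lambda s)^{C_M}e^{-cs\mu}\,
\frac{(\jb{\xi(z)}\jb{\xi(z')})^{C_0}}{(\jb{\zeta(z)}\jb{\zeta(z')})^{M}} .
\end{equation}
\item The kernel is smooth on $Z\times_\sB Z$, jointly with $(\lambda,T,w)$. If $\mathfrak d$ is a derivative in these parameters or a commutator with $\nabla_W$, then $\mathfrak dK$ is given by the Leibniz rule and
\begin{equation}\label{duhamel}
\mathfrak d\,e^{-sL^2}=-\int_0^se^{-s'L^2}\,\mathfrak d(L^2)\,e^{-(s-s')L^2}ds'.
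\end{equation}
So the derivatives of $K$ satisfy estimates of the form \eqref{est}.
\item Suppose that the $G_i$ are generated by the $\xi_a$ and by invariant families. Fix $x\in X$, trivialize $E$ near $x$, and use $u=\Pi_x\xi$ as a coordinate on the fibre through $z=(x,\ve,0)$. The Taylor series of $K(z,z)$ at $\ve=0$ is obtained by inserting those of $L$ and of the $G_i$ in the Leibniz rule and in \eqref{duhamel}, on the vector space $A_x$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}. The square of each superconnection below is $L^2$, or a multiple of it, plus terms of positive form degree with tempered coefficients. Its exponential is defined by the finite Volterra series \cite[Chapter 9]{BGV}. The terms of that series are integrals of operators $K$ over simplices.

\subsection{Smoothness and decay}\label{decay}

Take $\lambda=(1-\ve)^{-1}$ and $T=1$. By \eqref{est}, $K$ has a Schwartz kernel on each fibre and $\Str K$ is continuous. Over the interior of $\sB$ the map $q$ is locally trivial, and $\nabla_W$ differs from $\partial_W$ by a fibrewise differential operator with polynomially bounded coefficients. Hence $W\Str K=\Str[\nabla_W,K]$ there. By iteration, $\Str K$ is smooth up to the boundary. The usual argument with the Bianchi identity now gives $d\omega_P=0$ and the transgression formula
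\begin{equation}\label{trans}
\partial_t\Str e^{-\bA_t^2}=-d\Str\big(\dot\bA_te^{-\bA_t^2}\big),
\end{equation}
first in the interior and then everywhere by continuity.

Put $\varrho(o)=\lambda+\min_{Z_o}|\xi|$. This is a proper function on $\{\ve<1\}$. Let $F$ be either $\Ns$ or a set $\{\ve\le\ve_0\}$ with $\ve_0<1$. We call a form $\alpha$ \emph{rapidly decreasing} on $F$ if, for each compact $\mathscr K\subset\sB$, each derivative of $\tau_u^*\alpha$ at $o\in\mathscr K\cap F$ is $O(\jb u^Ce^{-\varrho(\tau_uo)})$ for some $C$.

By full ellipticity, $\cP^2\ge c>0$ over $\partial X$ for $\ve$ near $1$. So \eqref{square} gives, for $w=0$,
\begin{equation}\label{gap}
\mu\ge c\varrho^2-C\qquad\text{on }F.
\end{equation}
The form $\tau_u^*\omega_P$ is the heat form with $w=u$. Integrating \eqref{est} along the fibres shows that $\omega_P$ is rapidly decreasing on $F$. Outside a compact set, the same holds for
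\begin{equation}\label{beta}
\beta_P=\varphi\int_1^\infty\Str\big(Le^{-(\nabla+tL)^2}\big)\,dt .
\end{equation}

\begin{lemma}\label{stokes}
Rapidly decreasing forms are absolutely integrable along the fibres of $F\to B$, their integrals are smooth, and Stokes' formula holds with no contribution from infinity.
\end{lemma}
\begin{proof}
Choose $\phi\in C_c^\infty(\sB,[0,1])$ equal to $1$ on $q(\{|\xi|\le\sqrt N\})$. Enumerate $\ZZ^N$ by increasing norm, and put
\[
\phi_u=(\phi\circ\tau_{-u})\prod_{u'\text{ before }u}(1-\phi\circ\tau_{-u'}).
\]
This is a partition of unity, and $\varrho\ge|u|-\sqrt N$ on the support of $\phi_u$. By Lemma \ref{temp}, the derivatives of $\tau_u^*\phi_u$ are polynomially bounded. So the forms $\tau_u^*(\phi_u\alpha)$ are supported in a fixed compact subset of $\sB$, vanish to infinite order at $\ve=1$, and are $O(\jb u^{-\infty})$ in $C^\infty$. Apply the usual statements to each of them and sum.
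\end{proof}

\section{The cohomological APS formula}

In this section $L=(1-\ve)^{-1}\cP+c(\xi)$. It acts on the Hilbert $C_0(\Ns)$-module $\cH$ with fibres $L^2(Z_o,E\hat\otimes\bS)$.

\subsection{The index theorem in K-theory}

We recall the description of $\CT$ in \cite[Definition 2.9, Proposition 2.10]{CLM}. One multiplies a class by the Bott generator. One then extends the product over the semi-direct groupoids defined by $T$ times the homomorphism, $0\le T\le1$, and evaluates at $T=1$. The result is natural under restriction. We include in $\CT$ the Morita equivalence with the orbit space.

\begin{lemma}\label{K}
The operator $L$ has compact resolvent on $\cH$ and represents $\CT[\sigma_P]$. Moreover
\[
\int_{\Ns/B}Ch(\CT[\sigma_P])=Ch(\Index P).
\]
\end{lemma}
\begin{proof}
We follow \cite[Proposition 5.2, Theorem 4.4]{CLM}. By full ellipticity, the resolvent of $\lambda\cP$ over $\Tnc$ tends to $0$ as $\ve\to1$, so it is compact. The difference $\chi(\lambda\cP)-\chi(\cP)$ vanishes for $\ve$ near $1$ and is compact too. Thus $\lambda\cP$ represents $[\sigma_P]$.

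Consider $\lambda\cP$ and $c(\xi)$ on the groupoid with parameter $T$. They are regular and self-adjoint, and the resolvent of $c(\xi)$ preserves the core $C_c^\infty$. Their anticommutator is $\lambda$ times a bounded operator, so it is bounded relative to $\lambda\cP$. Under these conditions the sum is regular and self-adjoint on the intersection of the domains \cite{LM}. The product of its resolvent with a compactly supported function of $(\ve,\xi)$ is therefore compact. Squaring as in \eqref{square} shows that the resolvent is a norm limit of such products. We have obtained a Kasparov cycle which is the Bott product at $T=0$, and which corresponds to $(\cH,L)$ at $T=1$. This proves the first assertion.

Let $\sB_\cF=\sB\setminus(\partial O\times\{1\})$, the orbit space of $\Gamma_\cF\ltimes\RR^N$. Its boundary is the disjoint union of $\Ns$ and $B\times\RR^N\times\{1\}$. The class $\CT[\chi(\cP)]\in K^0(\sB_\cF)$ restricts to $\CT[\sigma_P]$ on the first part. Over the interior of $X$ at $\ve=1$, the substitution $\xi\mapsto\xi+Tj(x)$ trivializes the deformation in $T$. So the restriction to the second part is the Bott product of $\Index P$. Apply Stokes' formula to a compactly supported representative of the Chern character, and use \eqref{bott}.
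\end{proof}

\subsection{The Chern character}

\begin{proposition}\label{rep}
On $\Ns$ we have $\omega_P=\omega_c+d\beta$. Here $\omega_c$ is a compactly supported representative of $Ch(\CT[\sigma_P])$, and $\beta$ equals the form \eqref{beta} outside a compact set.
\end{proposition}
\begin{proof}
By \eqref{gap}, $L$ is invertible outside a compact set. We can therefore choose finitely many sections in $C_c^\infty(Z)$, defining a map $f:\CC^r\to\cH^-$, such that
\[
L^++f:\cH^+\oplus\CC^r\to\cH^-
\]
is onto at every point of $\Ns$. Its kernel $V$ is a vector bundle, equal to $\CC^r$ outside a compact set, and $[L]=[V]-[\CC^r]$. Adding the projection onto $V$ gives an invertible operator $\cH^+\oplus\CC^r\to\cH^-\oplus V$.

Choose a smooth model of $V$ near $\Ns$, with a connection that is trivial outside a compact set. Approximate the added finite rank terms in norm by smooth ones. We obtain an odd self-adjoint operator $\Psi$ on $\cH\oplus\CC^r\oplus V$, with $V$ odd, such that $L+\Psi$ is invertible near $\Ns$. The components of $\Psi$ involving $\cH$ have smooth compactly supported kernels. Outside a compact set, $\Psi$ just exchanges the two copies of $\CC^r$. Locally on the base, Proposition \ref{heat} also holds for $L+t\Psi$ (Remark \ref{pert}).

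The heat form of $L+t\Psi$ at $t=0$ is $\omega_P+r-ch(V)$. By \eqref{trans}, it differs from the heat form at $t=1$ by the differential of a compactly supported form. Now multiply $L+\Psi$ by a factor going from $1$ to $\infty$. Since $\mu$ is locally bounded below by a positive number, \eqref{est} and \eqref{trans} show that the heat form of $L+\Psi$ is the differential of the corresponding integral \eqref{beta}. Outside a compact set that integral is $\beta_P$. So we may take $\omega_c=ch(V)-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertions were proved in Section \ref{decay} and Proposition \ref{rep}. By Lemma \ref{stokes}, the fibre integrals of $\omega_P$ and $\omega_c$ differ by an exact form on $B$. Lemma \ref{K} gives the formula.
\end{proof}

\section{The interior and boundary contributions}

When we speak of a Dirac operator, $n$ is even and $E$ is a graded Clifford module over $A$. The connection $\nabla^E$ is a Hermitian Clifford connection for $\nabla^A=\Pi\circ d$, and $D=\sum_a\cl(e_a)\nabla^E_{e_a}$. The connection $\nabla^A$ is the projection on $A$ of the Levi-Civita connection of $X$, and $\widehat A(X/B)$ is its $\widehat A$-form. Locally $E=\bS_A\hat\otimes E'$, where $\bS_A$ is the spinor bundle of $A$. The relative Chern form $ch(E/\bS)=ch(E')$ is twisted by the orientation bundle of $A$.

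\subsection{The interior contribution}

\begin{proof}[Proof of Theorem \ref{C}(1)]
The statement is local on $X$. Write $\xi=u+\nu$ with $u\in A$ and $\nu\in A^\perp$, and $\bS=\bS_A\hat\otimes\bS_{A^\perp}$. Over the point $(x,\nu)$ of $N(X)$ the orbit is $\nu+A_x$, and
\[
L=L_A+c(\nu),\qquad L_A=-\sum_a\cl(e_a)\partial_{u_a}+c(u).
\]
Let $\nabla^0$ be the connection induced by $\nabla^E$ and by the projected connections on $A$ and $A^\perp$. The one-form $\theta=d\Pi$ exchanges $A$ and $A^\perp$. The horizontality condition $\Pi\,d\xi=0$ reads $\nabla^Au=\theta\nu$, and the trivial connection on $\RR^N$ is $\nabla^0+[\theta,\Pi]$. Therefore
\[
\nabla=\nabla^0+\Theta,\qquad \Theta=\partial_{\theta\nu}+(\text{the action of }[\theta,\Pi]\text{ on }\bS).
\]

We first show that $\Theta$ does not affect the fibre integral. Let $\Omega$ be the integral over $A^\perp$ of the heat form of $\nabla^0+r\Theta+L$ on $N(X)\times[0,1]_r$. It is a closed even form on $X\times[0,1]$. By the equations of Gauss and Codazzi, the curvature of $A\oplus A^\perp$ is $\theta^2$, and $\theta$ is covariantly closed. In frames that are parallel at $x$, it follows that $\Omega_x$ is a universal polynomial in $r$, $dr$, the entries of $\theta$ and the curvature of $E'$.

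A lift of $-1\in SO(A)$ to $Spin(A)$ commutes with $\nabla^0$ and $L$, and it conjugates $\Theta$ to $-\Theta$. So the polynomial is even in $\theta$. As $\Omega$ has even degree, it has no $dr$ component. As it is closed, it is independent of $r$.

At $r=0$ the heat form is a product of three factors. The first is $ch(E')$. The second is the heat form of $L_A$ on $L^2(A)\otimes\bS_A\hat\otimes\bS_A$. This operator is a $Spin(n)$-invariant harmonic oscillator. Under $\bS_A\hat\otimes\bS_A\cong\Lambda A$, its kernel is spanned by the invariant vector $e^{-|u|^2/2}\cdot1$. The curvature acts through the Lie algebra of $Spin(n)$, so the nonzero eigenspaces cancel in the supertrace, and this factor is $\pm1$. The third factor is the heat form of $c(\nu)$ on $\bS_{A^\perp}$. By Mathai and Quillen \cite{MQ}, its fibre integral is $\pm\widehat A(A^\perp)^{-1}$.

Since $\operatorname{tr}\theta^{2l}=0$ for $l\ge1$, we have $\widehat A(A)\widehat A(A^\perp)=1$ as forms. This proves the formula up to a sign which depends only on $n$ and $N$. Theorem \ref{A}, applied to a torus $T^n\subset\RR^N$ and a twisted Dirac operator of nonzero index, shows that the sign is $+$.
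\end{proof}

\subsection{The boundary contribution}

In this subsection and the next, $B$ is a point. Fix a smooth function $\psi$ on $\RR$ such that $\psi-1_{[0,\infty)}$ has compact support and integral zero. Put $\psi_R=\prod_i\psi(\ell_i+R_i)$. For $f\in C^\infty(X)$, consider the Riemannian integral $\int\psi_Rf$. Let $R_1,\dots,R_k$ tend to infinity in turn, and discard the multiples of $R_i$ and $\log R_i$. The result $\bint_Xf$ is a continuous functional of $f\in C^\infty(X)$. It is Melrose's $b$-integral when $f$ is smooth for the original structure. We define $\bint_{H_I}$ in the same way, and put $H_\emptyset=X$.

Kernels are now taken with respect to the Riemannian measure of $X$. Their values over $H_I$ are the kernels of the corresponding indicial operators. Write $\partial_iG=[G,\ell_i]$ and $\partial_I=\prod_{i\in I}\partial_i$, and put
\[
Q=\frac{\cP_\ve}{1-\ve},\qquad t=\frac\ve{1-\ve}.
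\]

\begin{definition}\label{defeta}
With $d=d\ve\,\partial_\ve$, let
\[
\eta_\delta=-2\int_\delta^1\ \sum_{I\ne\emptyset}\bint_{H_I}\str\big((\partial_IQ)\,e^{-(d+Q)^2}\big)(x,x).
\]
The proof below shows that $\eta_\delta$ is a polynomial in $1/t(\delta)$ plus $o(1)$ as $\delta\to0$. The \emph{eta invariant} $\eta(\cP)$ is its constant term.
\end{definition}

If $P$ is differential, then $Q=tP$ and only hypersurfaces contribute. Suppose also that the indicial operator at $H_i$ is
\[
\begin{pmatrix}0&-\partial_{\ell_i}+S\\ \partial_{\ell_i}+S&0\end{pmatrix}
=\sigma_1S-\ii\sigma_2\partial_{\ell_i},
\]
where $\sigma_1,\sigma_2$ are Pauli matrices and $S$ is self-adjoint. This holds for Dirac operators. Then $\partial_iQ=-\ii t\sigma_2$ and $\str(\sigma_2\sigma_1)=-2\ii$. The kernel of $\exp(t^2\partial_{\ell_i}^2)$ on the diagonal is $1/(2\sqrt\pi t)$. Hence
\[
\eta_\delta=\frac2{\sqrt\pi}\int_{t(\delta)}^\infty{}^b\!\Tr\big(Se^{-t^2S^2}\big)\,dt .
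\]
So $\eta(\cP)$ is the usual invariant ${}^b\eta(S)$. When the boundary is closed, it is the invariant $\eta(S)$ of \cite{APS}.

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1: switching off the embedding.} Consider the trivial bundle with fibre $L^2(X\setminus\partial X,E\hat\otimes\bS)$ over the space of parameters $(\ve,T,w)\in(0,1)\times[0,1]\times\RR^N$. Let $d$ be the differential in these parameters. Let $V_a=\Pi e_a$, where $(e_a)$ is the standard basis of $\RR^N$. Put
\[
\zeta=w-\frac{Tj}\ve,\qquad
\bB=d+T\sum_ad\zeta_a\,\ve\nabla^E_{V_a}+Q+c(\zeta).
\]
At $T=0$ this is $d+Q+c(w)$. At $T=1$, put $v=\ve w$, so that $\zeta=\xi$. Horizontal motion then means $dj=\ve\Pi\,d\zeta$, and hence $\bB=\bA$.

For an operator valued form $K$, put
\[
\mathsf T_I(K)=(2\pi\ii)^{-N/2}\ \bint_{H_I}\int_{w\in\RR^N}\str K(x,x).
\]
At a given $x$, the inner integral is unchanged by the substitution $w\mapsto w+Tj(x)/\ve$. After this substitution we have, on the fibre through $(x,\ve,0)$,
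\[
\zeta=w+T\xi,\qquad d\zeta=dw+\xi\,dT-T\xi\,d\ve/\ve .
\]
Thus $\bB^2$ is $L^2$ plus terms of positive degree whose coefficients are tempered for $\ve$ bounded away from $0$. The terms without $d\ve$ are tempered up to $\ve=0$. By Proposition \ref{heat}, the inner integrals below converge and are smooth on $X\times(0,1)\times[0,1]$. Let $\Phi(\ve,T)$ be the component of degree zero of $\mathsf T_\emptyset(e^{-\bB^2})$.

\emph{Step 2: the trace defect.} We claim that
\begin{equation}\label{defect}
d\Phi=\sum_{I\ne\emptyset}\mathsf T_I\big((\partial_I\bB)\,e^{-\bB^2}\big).
\end{equation}
Let
\[
\mathsf k(x,x')=(2\pi\ii)^{-N/2}\int_w\str\big((\bB-d)(x,x')\,e^{-\bB^2}(x',x)\big).
\]
By the same substitution, $\mathsf k$ is a smooth family, indexed by $x\in X$, of compactly supported distributions on the fibres of $\Gamma$. The Bianchi identity reads $de^{-\bB^2}=-[\bB-d,e^{-\bB^2}]$. So the differential of the integral defining $\Phi$, cut off by $\psi_R$, is
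\[
\iint\big(\psi_R(x')-\psi_R(x)\big)\,\mathsf k(x,x').
\]
Put $a_i=\ell_i(x')-\ell_i(x)$ and write $\psi(\ell_i+a_i+R_i)=\psi(\ell_i+R_i)+\Delta_i$. As a function of $\ell_i$, the term $\Delta_i$ has integral $a_i$, and its support moves to $-\infty$ with $R_i$. In the limit it therefore restricts the integral to $H_i$ and multiplies the integrand by $a_i$. Multiplying a kernel by $a_i$ is the operation $\partial_i$. Expanding the product over $i$ proves \eqref{defect}.

\emph{Step 3: the two ends of the homotopy.} At $T=0$, equations \eqref{bott} and \eqref{defect} show that $d\Phi$ is the integrand of Definition \ref{defeta}. At $T=1$, the integral defining $\Phi$ converges absolutely by the estimates of Section \ref{decay}, and $\Phi(\ve,1)=\int_{O\times\{\ve\}}\omega_P$. Lemma \ref{stokes} gives
\[
\Phi(\delta',1)-\Phi(\delta,1)=\int_{D_\partial\cap\{\delta\le\ve\le\delta'\}}\omega_P .
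\]
The right side of \eqref{defect} involves only fibres over $\partial X$. On these fibres, \eqref{square} gives $\mu\ge c\lambda^2-C\lambda$ for $\ve$ near $1$ and all $T,w$. By \eqref{est}, $d\Phi$ decreases exponentially as $\ve\to1$, uniformly in $T$. Integrating $d\Phi$ around $[\delta,\delta']\times[0,1]$ and letting $\delta'\to1$, we obtain
\begin{equation}\label{key}
\int_{D_\partial\cap\{\ve\ge\delta\}}\omega_P=-\tfrac12\eta_\delta-\int_0^1\partial_T\Phi(\delta,T)\,dT .
\end{equation}

\emph{Step 4: the last term is local.} The $dT$ component of \eqref{defect} involves no term containing $d\ve$. On the fibre through $(x,\ve,0)$ we have $\partial_i=-\ve[\,\cdot\,,\xi_{m+i}]$. The measure of this fibre is $\ve^{-n}$ times the Riemannian measure. Hence
\begin{equation}\label{FI}
\partial_T\Phi=\sum_{I\ne\emptyset}\ve^{|I|-n}\ \bint_{H_I}F_I(x,\ve,\lambda,T).
\end{equation}
By Proposition \ref{heat}, $F_I$ is smooth up to $\ve=0$, with $\lambda$ as an independent variable. By part (3) of that proposition, its Taylor coefficients at $\ve=0$ are local in the sense of the theorem.

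Substitute $\ve=t/(1+t)$ and $\lambda=1+t$. Define $\kappa_I$ as the coefficient of $t^0$ in the expansion of $-\ve^{|I|-n}\int_0^1F_I\,dT$. The left side of \eqref{key} converges as $\delta\to0$. So $\eta_\delta$ has the expansion stated in Definition \ref{defeta}, and taking constant terms proves the theorem.
\end{proof}

\subsection{Vanishing of the local term}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Here $\bB$ is a first order differential operator, so $F_I=0$ for $|I|\ge2$. By \eqref{FI} it suffices to prove that $F_{\{i\}}=O(\ve^n)$.

Fix $x\in H_i$, and rotate $\RR^N$ so that $A_x=\RR^n\times\{0\}$. The function $\xi_{m+i}$ becomes the scalar product with a vector $e\in\RR^n$. Near the origin, the fibre through $(x,\ve,0)$ is the graph of $\ve^{-1}f(\ve u)$, where $f:\RR^n\to\RR^{N-n}$ vanishes to second order at $0$. Trivialize $\bS_A$ and $E'$ by radial parallel transport. The connection form of $E'$ on that fibre is then $\ve\alpha(\ve u)$, with $\alpha(0)=0$.

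For fixed $\lambda$, the part of $\bB$ without $d\ve$ depends on $\ve$ only through these two functions. By Proposition \ref{heat}(3), the coefficient of $\ve^p$ in $F_{\{i\}}$ is therefore linear in $e$, and it is a universal polynomial of weight $p$ in the following derivatives at $0$:
\begin{itemize}
\item $f_{(l)}\in\mathrm{Sym}^l\RR^n$, for $l\ge2$, of weight $l-1$;
\item $\alpha_{(l)}\in\RR^n\otimes\mathrm{Sym}^l\RR^n$, for $l\ge1$, of weight $l+1$.
\end{itemize}
Here each normal component of $f$ and each matrix entry of $\alpha$ is regarded as a separate tensor.

Let $g\in O(n)$ act on $(f,\alpha,e)$. This amounts to changing the variables $u$ and $w$ by $g$, and applying the induced automorphisms to the Clifford algebras of $\RR^n$ and $\RR^N$. Each of the two supertraces is multiplied by $\det g$, and so is the integral over $w$. The polynomial is thus multiplied by $\det g$. By Weyl's theorem on orthogonal invariants (see \cite{ABP}), it is a linear combination of complete contractions containing exactly one copy of the alternating tensor of $\RR^n$.

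Of the $n$ indices of that tensor, at most one falls on $e$. In a nonzero term, by symmetry, at most one falls on each $f_{(l)}$ and at most two on each $\alpha_{(l)}$. So no factor $f_{(l)}$ or $\alpha_{(l)}$ receives more indices than its weight, and $p\ge n-1$.

Suppose that $p=n-1$. Then one index falls on $e$, and every other factor is either an $f_{(2)}$ receiving one index or an $\alpha_{(1)}$ receiving two. One index of each $f_{(2)}$ remains, and these must be contracted in pairs. The number of factors $f_{(2)}$ is therefore even, and so $p$ is even. This is impossible because $n$ is even. Hence all coefficients with $p\le n-1$ vanish.
\end{proof}

\subsection{Consequences}

Theorems \ref{A} and \ref{C} and Lemma \ref{nash} give the following statement.

\begin{corollary}
Let $D$ be a fully elliptic Dirac operator for an exact $b$-metric on an even dimensional compact manifold with embedded corners. For every isometric embedding $j$,
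\[
\Index D=\int_{N(X)}\omega_D+\int_{D_\partial}\omega_D
=\int_X\widehat A(X)\,ch(E/\bS)-\tfrac12\,{}^b\eta(S),
\]
and the two sums agree term by term.
\end{corollary}

\begin{remark}\label{sharp}
The local term of Theorem \ref{B} is necessary. Take the spin Dirac operator on a disc with a cylindrical end, where $S$ has spectrum $\ZZ+\frac12$. Add a bundle endomorphism which changes $S$ to $S+a$, with $|a|<\frac12$. Neither the index nor the form on $N(X)$ changes, so the integral over $D_\partial$ is constant. But $\eta(S+a)=-2a$. The same argument applies to any choice of representative whose restriction to $N(X)$ depends only on the principal symbol.
\end{remark}

Finally, consider a fully elliptic family of Dirac operators with oriented even dimensional fibres and a product structure near the faces. The theorem of Bismut and Cheeger \cite{BC}, extended to corners by Bunke \cite{Bu}, states that $Ch(\Index D)$ is represented by
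\[
\int_{X/B}\widehat A(X/B)\,ch(E/\bS)-\widehat\eta .
\]
Here $\widehat\eta$ is the sum of the eta forms of the boundary hypersurfaces, normalized so that the formula takes this form. By Lemma \ref{nash}, choose $j$ isometric for a metric on $X$ which induces the given fibre metric and horizontal distribution. Then $\nabla^A$ is the connection used in that theorem. Comparison with Theorems \ref{A} and \ref{C}(1) gives:

\begin{corollary}\label{fam}
Modulo exact forms on $B$, we have $\displaystyle\int_{D_\partial/B}\omega_D=-\widehat\eta$.
\end{corollary}

\appendix
\section{Heat kernel estimates}\label{app}

We prove Proposition \ref{heat}. Fix $o\in\sB$ and $z\in Z_o$, and put $\xi_0=\xi(z)$. For $r\in\ZZ$ and integers $p\ge0$, let
\[
\|f\|_{r,p}=\sum_{|\alpha|\le p}\|(\xi-\xi_0)^\alpha f\|_{H^r(Z_o)} .
\]
All constants below are independent of $o,z,\lambda,T,w$. Using the translates of finitely many charts, we see that a tempered family $G$ of order $d$ satisfies
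\begin{equation}\label{a1}
\|Gf\|_{r,p}\le C\jb{\xi_0}^{C_0}\|f\|_{r+d,\,p+C_0},
\end{equation}
with $C_0$ independent of $p$. For invariant families we can take $C_0=0$.

\emph{Step 1: the wave group.} The operator $\cP'=\gamma\cP$ is elliptic and self-adjoint, and it commutes with $\cP$ and with every $c_a$. By uniform ellipticity, $\cP'+\ii:H^{r+1}\to H^r$ is an isomorphism with uniform bounds. The ordinary commutators $[\cP',L]$ and $[\xi_a,L]$ are invariant operators of order zero and of size $O(\lambda)$. It follows that conjugation by $(\cP'+\ii)^r\jb{\xi-\xi_0}^p$ changes $L$ by a bounded operator of norm $O(\lambda)$. In particular $e^{\ii tL}$ preserves all these spaces. Now use
\[
[G,e^{\ii tL}]=\ii\int_0^te^{\ii(t-t')L}[G,L]e^{\ii t'L}dt' .
\]
With $G=\cP'$, induction on $r\ge0$ bounds the norm of $e^{\ii tL}$ on $H^r$ by $C(\lambda\jb t)^C$. Duality gives the same bound for $r<0$. With $G=\xi_a$, induction on $p$ gives it for $\|\cdot\|_{r,p}$. By Fourier inversion,
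\begin{equation}\label{a2}
\|L^le^{-sL^2}f\|_{r,p}\le C(\lambda\jb s)^C\|f\|_{r,p}.
\end{equation}
This holds for all $s\ge0$ if $l=0$, and for $s$ bounded away from $0$ if $l>0$.

\emph{Step 2: gain of regularity and decay.} Equation \eqref{square} gives
\[
\|f\|_{H^1}+\sum_a\|\zeta_af\|\le C(\|Lf\|+\lambda\|f\|).
\]
Conjugate as in Step 1, and use $\zeta(z)=\zeta-T(\xi-\xi_0)$. We obtain
\[
\|f\|_{r+1,p}+|\zeta(z)|\,\|f\|_{r,p}\le C\lambda\big(\|Lf\|_{r,p}+\|f\|_{r,p+1}\big).
\]
Iterate this inequality and apply \eqref{a2}. For $r,M\ge0$ and $s$ bounded away from $0$, the result is
\begin{equation}\label{a3}
\|e^{-sL^2}f\|_{0,0}\le C(\lambda\jb s)^C\jb{\zeta(z)}^{-M}\|f\|_{-r,\,M+r}.
\end{equation}

\emph{Step 3: proof of (1).} Some $s_i$ is at least $s/(l+1)$. Split $e^{-s_iL^2}$ into three equal factors. A matrix entry of $K(z,z')$ then equals $\langle e^{-s_iL^2/3}f_{z'},f_z\rangle$. Here $f_z$ is obtained from a Dirac mass at $z$ by applying tempered operators and heat operators, the last of which is $e^{-s_iL^2/3}$. The same is true of $f_{z'}$.

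For $r>n/2$ the norms $\|\delta_z\|_{-r,p}$ are uniformly bounded. Also $\jb w\le C\jb{\xi_0}\jb{\zeta(z)}$. So \eqref{a1}, \eqref{a2} and \eqref{a3} give
\[
\|f_z\|\le C_M(\lambda s)^{C_M}\jb{\xi(z)}^{C_0}\jb{\zeta(z)}^{-M},
\]
and likewise for $z'$. The middle factor has norm $e^{-s_i\mu/3}$. This proves \eqref{est}.

\emph{Step 4: proof of (2).} Over a small ball in the interior of $\sB$, the map $q$ is a trivial bundle. There $L$ is a smooth family of operators on a fixed scale of weighted Sobolev spaces. Duhamel's formula for the difference of two heat operators, together with \eqref{a2}, proves smoothness and \eqref{duhamel} in the interior.

Locally on $Z\times_\sB Z$, any derivative of the kernel is a combination of kernels of $\mathfrak dK$, $GK$ and $KG$, with $G$ tempered. By Lemma \ref{temp} and \eqref{duhamel}, these are finite sums of integrals of operators of the same type as $K$. By (1), the derivatives of all orders are locally bounded up to the boundary. So the interior kernel has a smooth extension.

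It remains to identify this extension on the boundary fibres. Let $\mathcal S$ be the space of smooth sections $f$ on $Z$ such that every $\nabla_{W_1}\cdots\nabla_{W_r}f$ is Schwartz along the fibres, locally uniformly on $\sB$. Tempered families preserve $\mathcal S$. For $f\in\mathcal S$, equations \eqref{duhamel} and \eqref{a2} show that $e^{-sL^2}f$ extends from the interior to an element of $\mathcal S$. By continuity, the extension is a Schwartz solution of the heat equation on each boundary fibre. By uniqueness it equals $e^{-sL_o^2}f$. Hence $K$ preserves $\mathcal S$, and the extended kernel is the kernel of $K$ on every fibre.

\emph{Step 5: proof of (3).} In the coordinate $u$, an invariant family has a kernel of the form $\mathsf g(\ve u,\ve,u-u')$. Its Taylor coefficients in $\ve$ are thus convolution operators with polynomial coefficients. The fibre is the graph of a function $\ve^{-1}f_0(\ve u)$, with $f_0$ vanishing to second order. So $\xi$ and the vertical operator $\nabla_{\partial_\ve}-\partial_\ve$ also have Taylor coefficients that are polynomial in $u$. It follows that the Taylor coefficients of an element of $\mathcal S$ are Schwartz functions of $u$. Those of $e^{-sL^2}f$ solve the equations obtained by expanding the heat equation in $\ve$. They are therefore given by Duhamel's formula on $A_x$. Applying this to each factor of $K$ proves (3). \qed

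\begin{remark}\label{pert}
For $T=1$ and $w=0$, Steps 1 to 4 also apply, locally on $\sB$, to the operators $L+t\Psi$ of Proposition \ref{rep}. Regard the finite rank summand as living on one extra point of each fibre, at which $\xi=0$ and $\cP=0$. Then $\Psi$ and its derivatives are bounded between any two spaces of the scale, so all the commutator estimates persist.
\end{remark}

\end{document}
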